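\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\kk}{K_4^+}
\newcommand{\eps}{\varepsilon}

\title{$52/19$-Colorability of Subcubic Triangle-Free Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every subcubic triangle-free planar graph has fractional chromatic number at most $52/19\approx 2.737$. The best previous bound was $11/4$, and Heckman and Thomas conjectured that the truth is $8/3$. We prove the conjectured bound for graphs whose $5$-cycles are pairwise disjoint, and for cyclically $4$-edge-connected cubic planar graphs with two disjoint faces of even length.
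\end{abstract}

\section{Introduction}

The \emph{fractional chromatic number} $\chi_f(G)$ is the least real number $k$ such that some random independent set of $G$ contains each vertex with probability at least $1/k$. Equivalently, it is the least $k$ such that, for all non-negative vertex weights, some independent set carries a $1/k$ share of the total weight. Bounds on $\chi_f$ are thus weighted versions of bounds on the independence ratio.

We consider triangle-free graphs that are \emph{subcubic}, that is, of maximum degree at most three. Staton~\cite{Sta} showed that their independence ratio is at least $5/14$. After a sequence of partial results, among them~\cite{FKK,Liu}, Dvo\v{r}\'ak, Sereni and Volec~\cite{DSV} obtained the matching bound $\chi_f\le 14/5$. For planar graphs, Heckman and Thomas raised the independence ratio to $3/8$ and asked for the weighted version.

\begin{conjecture}[Heckman and Thomas~\cite{HT}]\label{conj}
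If $G$ is subcubic, triangle-free and planar, then $\chi_f(G)\le 8/3$.
\end{conjecture}

Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ} proved that the ratio $3/8$ holds whenever six particular non-planar subgraphs are absent, and extended Conjecture~\ref{conj} accordingly. The strongest result towards either conjecture is the following.

\begin{theorem}[Dvo\v{r}\'ak, Lidick\'y and Postle~\cite{DLP}]\label{thm-dlp}
With the exception of two non-planar graphs on $14$ vertices, every connected subcubic triangle-free graph $G$ satisfies $\chi_f(G)\le 11/4$.
\end{theorem}

The constant $11/4$ is attained by non-planar graphs, and it was also the best known bound in the planar case. Our main result lowers it for all planar graphs.

\begin{theorem}\label{thm-main}
If $G$ is subcubic, triangle-free and planar, then $\chi_f(G)\le 52/19$.
\end{theorem}

For large classes of graphs we obtain the conjectured constant. A cubic graph is \emph{cyclically $4$-edge-connected} if each of its edge-cuts of size at most three consists of the edges at one vertex. A face is \emph{even} or \emph{odd} according to its length.

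\begin{theorem}\label{thm-exact}
Let $G$ be a subcubic triangle-free plane graph with $n$ vertices.
\begin{itemize}
\item[(a)] If the $5$-cycles of $G$ are pairwise disjoint, then $\chi_f(G)\le 8/3$.
\item[(b)] If $G$ is cubic and cyclically $4$-edge-connected, then $\chi_f(G)\le 8n/(3n-4)$. If moreover no vertex is incident with all even faces of $G$, then $\chi_f(G)\le 8/3$.
\end{itemize}
\end{theorem}

The last hypothesis holds whenever $G$ has two disjoint even faces, or at least four even faces. The constant $8/3$ in (b) is optimal: the generalized Petersen graph $P(8,2)$ satisfies the hypothesis, and has $16$ vertices and independence number $6$. We do not prove Conjecture~\ref{conj} in full, and we do not improve Theorem~\ref{thm-dlp} for non-planar graphs.

The proof of Theorem~\ref{thm-main} adds together colorings of two kinds, in the proportions $52=8+4\cdot 11$ and $19=3+4\cdot4$.
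\begin{itemize}
\item In Section~\ref{sec-odd} we construct colorings by $8$ colors in which the vertices receive $3$ colors each, apart from a total deficit of at most four. They come from random odd cycle transversals. This section also proves Theorem~\ref{thm-exact}. The connection between transversals and $T$-joins is classical~\cite{Had}, and Faria, Klein and Stehl\'{\i}k~\cite{FKS} used it to find large unweighted independent sets in fullerenes.
\item The technical theorem of~\cite{DLP} supplies colorings by $11$ colors in which the vertices receive $4$ colors each, with a small surplus. We use this computer-assisted theorem as a black box. No further computation is needed.
\item In Section~\ref{sec-conn} we remove small edge-cuts from a minimum counterexample, so that it suffices to cancel one bounded deficit.
\item In Section~\ref{sec-two} we cancel the deficit near a vertex of degree two. In Section~\ref{sec-cubic} we treat cubic graphs, where the surplus comes from the averaging argument of~\cite{DSV}.
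\end{itemize}

\section{Preliminaries}

A \emph{set $r$-coloring} $\varphi$ of a graph assigns measurable subsets of $[0,r)$ to the vertices so that adjacent vertices receive disjoint sets. We write $|X|$ for the measure of $X$. We freely shrink the sets and rearrange the colors. For $\lambda>0$, scaling $\varphi$ gives a set $\lambda r$-coloring $\lambda\varphi$. Placing two colorings on disjoint intervals gives their sum $\varphi+\psi$. The measures of the color sets, and of their unions and intersections, are linear under these operations.

We use the measure form of Hall's theorem: sets $L_i$ have pairwise disjoint subsets of prescribed measures $a_i$ if and only if $|\bigcup_{i\in I}L_i|\ge\sum_{i\in I}a_i$ for all $I$.

Given a coloring $\varphi$ and vertices $w_1,w_2,w_3$, let $\rho_{ij}=|\varphi(w_i)\cap\varphi(w_j)|$. Let $U$, $M$ and $T$ be the measures of the sets of colors that appear on at least one, at least two, and all three of these vertices, respectively. Then $U+M+T=\sum_i|\varphi(w_i)|$.

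\begin{observation}\label{obs}
Let $\varphi$ be a set $r$-coloring. If $w_1z_1z_2w_2$ is a path, then $\rho_{12}\le r-|\varphi(z_1)|-|\varphi(z_2)|$. If three consecutive vertices of a $5$-cycle $Z$ are adjacent to $w_1,w_2,w_3$, respectively, then $T\le 2r-\sum_{z\in Z}|\varphi(z)|$.
\end{observation}

Indeed, in the second case each color appears at most twice on $Z$, and a color counted by $T$ appears at most once.

For $A\subseteq V(G)$, let $d(A)$ be the number of edges with exactly one end in $A$. For a cycle $C$ in a plane graph, let $\kappa(C)$ be the number of vertices of $C$ that are not incident with an edge drawn inside $C$.

\subsection{Colorings by eleven colors}

Let $R$ be a set of vertices of degree at most two in a graph $H$. An \emph{$R$-coloring} is a set $11$-coloring that gives measure $5$ to the vertices of $R$ and measure $4$ to all other vertices.

Let $\kk$ consist of a $4$-cycle and two disjoint paths of length three, each joining a pair of opposite vertices. No two of its vertices of degree two have a common neighbor. Joining the interiors of the two paths by a new path creates a subdivision of $K_{3,3}$.

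\begin{theorem}[\cite{DLP}]\label{thm-obs}
Let $H$ be a subcubic triangle-free planar graph with no $R$-coloring. Then $H$ has a $2$-connected induced subgraph $F$ with the following property. Call the vertices of degree two in $F$ that are not in $R$ \emph{nailed}, let $\nu$ be their number, and let $r=|R\cap V(F)|$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\nu=2$, and either $F=C_5$ and $r=3$, or $F=\kk$ and $r=2$.
\item[(b)] $\nu=1$ and $r\ge3$. If $r=3$, then every vertex of degree two in $F$ has a neighbor of degree two in $F$.
\item[(c)] $\nu=0$ and $r\ge 4$. If $r=6$, then $|V(F)|$ is not divisible by four.
\end{itemize}
\end{theorem}

We call $F$ an \emph{obstruction}. This statement combines Observation~2.2, Theorem~2.3 and Lemma~3.1 of~\cite{DLP} with three facts that can be read off, by counting edges, from the list of critical graphs in the appendix of that paper.
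\begin{itemize}
\item The graphs with $\nu=0$ and $r\le2$ are the two exceptions of Theorem~\ref{thm-dlp}, one graph on $8$ vertices and one on $11$ vertices. All four are non-planar.
\item The graphs with $\nu=1$ and $r=3$ are $\kk$ and three graphs on $16$ vertices. In each, the vertices of degree two induce a matching.
\item The listed graphs whose order is divisible by four have $8$, $12$, $16$ or $24$ vertices, and none has exactly six vertices of degree two.
\end{itemize}
In particular, if $|R|\le2$, then the only possible obstruction is a copy of $\kk$ containing two vertices of $R$.

\subsection{A stronger statement}

A \emph{marked graph} is a subcubic triangle-free planar graph together with at most one distinguished $5$-cycle $S=x_1x_2x_3p'p$, in which $p$ and $p'$ have degree two. A set $52$-coloring is \emph{good} if it gives measure $21$ to $p$ and $p'$ (if $S$ is present) and measure $19$ to all other vertices. The following result implies Theorem~\ref{thm-main}.

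\begin{theorem}\label{thm-marked}
Every marked graph has a good coloring.
\end{theorem}

A \emph{minimum counterexample} is a marked graph with no good coloring and with as few vertices as possible. Marking a cycle only increases the demands. Hence we assume that $S$ is present in a minimum counterexample whenever some $5$-cycle contains two adjacent vertices of degree two.

\section{Odd cycles and colorings by eight colors}\label{sec-odd}

A \emph{weighting} of $G$ assigns a number $y(v,e)\ge0$ to each vertex $v$ and each edge $e$ at $v$. The weight of an edge $e=uv$ is $y(u,e)+y(v,e)$, and the \emph{cost} of a vertex $v$ is $b(v)=\sum_e y(v,e)$.

\begin{lemma}\label{lem-weight}
If a plane graph $G$ has a weighting in which every odd cycle has weight at least $4$, then $G$ has a set $8$-coloring with $|\varphi(v)|\ge 4-b(v)$ for all $v$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Edmonds and Johnson~\cite{EJ} proved that a non-negative vector with sum at least $1$ on every $T$-cut dominates a convex combination of $T$-joins. Apply this to a quarter of the edge weights in the dual of $G$, with the odd faces as terminals. Every $T$-cut contains an odd cycle of $G$, and deleting a $T$-join makes $G$ bipartite. So we obtain a random set $J$ of edges such that $G-J$ is bipartite and each edge lies in $J$ with probability at most a quarter of its weight.

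For each $e=uv\in J$, delete $u$ or $v$, with probabilities proportional to $y(u,e)$ and $y(v,e)$. A vertex $v$ is deleted with probability at most $b(v)/4$. The remaining graph is bipartite, and a uniformly chosen side of it contains $v$ with probability at least $(4-b(v))/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}(a)]
If $v$ lies on a $5$-cycle, let $y(v,e)=2/5$ for the two edges of that cycle and $y(v,e)=1/5$ for the third edge, if any. For all other vertices let $y(v,e)=1/3$. All costs are at most $1$, and every $5$-cycle has weight $4$. Each vertex of any cycle contributes at least $3/5$ to its weight, so longer odd cycles have weight at least $21/5$. Lemma~\ref{lem-weight} applies.
\end{proof}

Our second source of weightings is the fact that a polygon with axis-parallel sides has at least four corners.

\begin{lemma}\label{lem-draw}
Let $H$ be a subcubic plane graph and let $Y$ be a set of vertices of degree two. If $\kappa(C)+|V(C)\cap Y|\ge4$ for every cycle $C$, then $H$ has a set $8$-coloring that gives measure $2$ to the vertices of $Y$ and measure $3$ to all other vertices.
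\end{lemma}
\begin{proof}
Subdivide one edge at each vertex of $Y$. In the resulting graph $\kappa(C)\ge4$ for all cycles $C$.

Rahman, Nishizeki and Naznin~\cite{RNN} proved that a $2$-connected subcubic plane graph can be drawn with every edge a horizontal or vertical segment, provided that the outer cycle has at least four vertices of degree two and, for $j\in\{2,3\}$, every $j$-legged cycle has at least $4-j$ vertices of degree two. Here a cycle is \emph{$j$-legged} if exactly $j$ edges outside it are incident with it and none of them is a chord. These conditions follow from $\kappa\ge4$. So each block containing a cycle has such a drawing. These blocks are pairwise disjoint, as the graph is subcubic.

If $v$ has degree three in its block, put $y(v,e)=1$ on the edge perpendicular to the other two. If $v$ has degree two in its block, put $y(v,e)=1$ on one of these two edges. A cycle gains weight $1$ at each vertex where it turns, so it has weight at least $4$. Finally, suppress each subdividing vertex and charge its weight to the corresponding vertex of $Y$. The costs are at most $2$ on $Y$ and at most $1$ elsewhere, and Lemma~\ref{lem-weight} applies.
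\end{proof}

In well-connected cubic graphs the deficit can be spread evenly, and even faces reduce it. The next lemma implies Theorem~\ref{thm-exact}(b).

\begin{lemma}\label{lem-cubic}
Let $G$ be a triangle-free cyclically $4$-edge-connected cubic plane graph with $n$ vertices. Then $G$ has a set $8$-coloring giving measure $3-\eps$ to every vertex, in each of the following cases:
\begin{itemize}
\item $\eps=4/n$;
\item $\eps=2/n$ and $G$ has an even face;
\item $\eps=1/(n-1)$ and $G$ has at least two even faces;
\item $\eps=0$ and no vertex is incident with all even faces.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b=1+\eps$. Since $n\ge8$, we have $b\le3/2$. For a multiset $\CC$ of odd cycles, the \emph{load} of an edge is the number of members of $\CC$ that contain it. Let $\ell(v)$ be the largest load of an edge at $v$. We say that $\CC$ is \emph{violating} if
$$4|\CC|>b\sum_v\ell(v).$$
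If there is no violating multiset, then linear programming duality gives a weighting with all costs at most $b$ in which each odd cycle has weight at least $4$, and Lemma~\ref{lem-weight} finishes the proof. So suppose there is one.

\medskip\noindent\emph{Uncrossing.}
Regard the two \emph{sides} of a cycle as sets of faces. Two cycles \emph{cross} if each side of one meets each side of the other. Among the violating multisets of a given size, choose one of minimum total length, and subject to that minimize the sum over its members of the product of the sizes of the two sides.

Suppose two members cross. They have sides $X$ and $X'$ such that $X\cap X'$ and $X\cup X'$ each contain an odd number of odd faces. The boundaries of these two sets contain odd cycles, and together they use no edge more often than the original pair does. By the minimality of the length, both boundaries are cycles. Replacing the pair by them decreases the second quantity, a contradiction.

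Hence violating multisets without crossings exist. Let $\CC$ be one with the fewest non-facial members. We show that it has none.

\medskip\noindent\emph{No member has a side consisting of two faces.}
Suppose that $C\in\CC$ has a side $\{f,f'\}$, where $f$ is odd and $f'$ is even. Every member containing the chord between $f$ and $f'$ is a copy of $f$. Replace $C$ by $f$. Only the load of the chord increases, and its new load is at most the old load of each edge of $C$ on $f$. So no $\ell(v)$ increases, contrary to the choice of $\CC$.

\medskip\noindent\emph{All members are facial.}
Suppose that $C\in\CC$ is not facial. Call a vertex $v$ of $C$ \emph{free} if removing $C$ from $\CC$ decreases $\ell(v)$. At most three vertices are free, since otherwise we could remove $C$. Call a vertex of $C$ \emph{inner} or \emph{outer} according to the side on which its third edge lies. A \emph{switch} is an edge of $C$ joining an inner vertex to an outer one.

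We claim that each switch has a free end. Every other member $D$ has a side $X_D$ contained in a side of $C$. Let $h(f)$ be the number of such $D$ with $f\in X_D$. An edge of $C$ between faces $f$ and $g$ has load $h(f)+h(g)+1$, and any other edge between faces $f$ and $f'$ has load at most $h(f)+h(f')$. Suppose $v\in V(C)$ is not free. Its third edge, between $f$ and $f'$ say, then has the largest load at $v$. Consequently $h(f),h(f')>h(g)$, where $g$ is the remaining face at $v$. So along both edges of $C$ at $v$, the function $h$ is larger on the side of the third edge. This cannot hold at both ends of a switch, which proves the claim.

Let $I$ consist of the inner vertices of $C$ and the vertices inside $C$. Then $d(I)$ is the number of switches. It is even and at most six, and it is at least four by the connectivity of $G$.

If $d(I)=4$, then some vertex $u$, say an inner one, is incident with two switches. Then $d(I\setminus\{u\})=3$, so $|I|=2$. The inside of $C$ thus contains just a chord, which we have excluded.

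Hence $d(I)=6$, and there are three free vertices, each incident with two switches. By symmetry they are precisely the inner vertices. By the connectivity of $G$, the inside of $C$ contains a single vertex $o$, adjacent to these three. All members containing $o$ are copies of the three faces at $o$. One or three of these faces are odd, and we replace $C$ by the odd ones.
\begin{itemize}
\item If one face is odd, then $\ell(o)$ increases by one, $\ell$ decreases by one at the free vertex not on this face, and $\ell$ increases nowhere else.
\item If three faces are odd, then $|\CC|$ increases by two, $\ell(o)$ increases by two, and $\ell$ increases by at most one at each free vertex and is unchanged elsewhere. Note that $5b\le8$.
\end{itemize}
In both cases the new multiset is violating and has no crossings, contrary to the choice of $\CC$.

\medskip\noindent\emph{Facial multisets.}
Now $\ell(v)$ is the sum of the two largest multiplicities of faces at $v$. So $\CC$ splits into the sets of faces of multiplicity at least $1,2,\dots$, and both $|\CC|$ and $\ell$ are additive over these sets. Hence some set $X$ of odd faces is violating. We may assume that the union $H$ of their boundaries is connected, and thus $2$-connected.

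Let $H$ have $n_i$ vertices of degree $i$, and $t$ faces that are not in $X$. Then $\sum_v\ell(v)=2n_3+n_2$, and Euler's formula gives $|X|=n_3/2+2-t$. Therefore
$$8-4t-n_2>\eps(2n_3+n_2).$$
Either $t=0$ and $H=G$, or $t=1$ and $n_2\le3$. In the latter case, by the connectivity of $G$, the exceptional face of $H$ contains nothing, or a chord, or a single vertex of $G$. So the number of faces of $G$ outside $X$ is $0$, $1$, $2$ or $3$, and these faces have a common vertex. In the four cases the inequality reads
$$\eps<\frac4n,\qquad \eps<\frac2n,\qquad \eps<\frac1{n-1},\qquad \eps<\frac1{2n-5},$$
respectively. These bounds are decreasing, and every even face lies outside $X$. This contradicts each of the four hypotheses.
\end{proof}

\section{Connectivity}\label{sec-conn}

We first record when colorings of the two sides of a small cut can be combined.

\begin{lemma}\label{lem-glue}
Let $\{A,B\}$ be a partition of $V(G)$ such that the edges between $A$ and $B$ form a matching $a_1b_1,\dots,a_kb_k$ with $k\in\{2,3\}$. Let $\varphi$ and $\varphi'$ be set $52$-colorings of $G[A]$ and $G[B]$ giving measure $19$ to all $a_i$ and $b_i$. Use unprimed parameters for the vertices $a_i$ and primed ones for the vertices $b_i$. After a rearrangement of colors, $\varphi$ and $\varphi'$ combine to a coloring of $G$, provided that the following inequalities hold for all distinct $i,j,l$, as well as those obtained by exchanging the sides:
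\begin{itemize}
\item[(G1)] $\rho_{ij}\le 14+\rho'_{ij}$;
\item[(G2)] $T+U'\le52$;
\item[(G3)] $M+M'\le52$;
\item[(G4)] $|\varphi(a_i)\cap(\varphi(a_j)\cup\varphi(a_l))|+\rho'_{jl}-T'\le33$.
\end{itemize}
For $k=2$, only (G1) is required.
\end{lemma}
\begin{proof}
The \emph{pattern} of a color of $\varphi$ is the set of indices $i$ such that it appears on $a_i$, and similarly for $\varphi'$. We must pair the colors of the two colorings so that paired patterns are disjoint. By Hall's theorem, it suffices to check the following for each upward closed family $\mathcal A$ of patterns: the measure of colors of $\varphi$ with pattern in $\mathcal A$, plus the measure of colors of $\varphi'$ whose pattern meets every member of $\mathcal A$, is at most $52$.

This is trivial if $\mathcal A$ is empty, contains all patterns, or is generated by one singleton. Up to exchanging the sides, the remaining families are generated by $\{i,j\}$; by $\{1,2,3\}$; by all three pairs; or by $\{i,j\}$ and $\{i,l\}$. They give (G1)--(G4).
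\end{proof}

\begin{lemma}\label{lem-2conn}
A minimum counterexample $G$ is $2$-connected, and none of its $4$-cycles contains a vertex of degree two. Every $2$-edge-cut has a side with at most two vertices, all of degree two.
\end{lemma}
\begin{proof}
Colorings of two graphs that meet in a clique can be combined if they give the same measures to the vertices of the clique. Neither $p$ nor $p'$ is a cutvertex, and $S$ lies in a single block. So $G$ is $2$-connected.

Suppose a $4$-cycle contains a vertex $s$ of degree two, and let $t$ be the opposite vertex. As $G$ is triangle-free, $s$ is not one of $p,p',x_1,x_3$. If $s=x_2$, replace $s$ by $t$ in $S$. A good coloring of $G-s$ extends to $G$ by giving $s$ a subset of the colors of $t$.

Now let $\{A,B\}$ be a partition with $d(A)=2$ and $|A|,|B|\ge3$. The two cut edges form a matching. If they lie on $S$, then one side, say $A$, meets $S$ in exactly two adjacent vertices $u$ and $u'$. Both have degree three, since $G$ is $2$-connected. We color $G[A]$ and $G[B\cup\{u,u'\}]$ and combine the colorings along $uu'$.

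Otherwise $S$ is absent or lies in one side. On each side, join the ends of the cut edges by a new path of length three. This gives two smaller marked graphs. In their good colorings $\rho_{12},\rho'_{12}\le14$ by Observation~\ref{obs}, so Lemma~\ref{lem-glue} applies. Finally, if a side has at most two vertices, then they have degree two.
\end{proof}

The next lemma describes when a coloring extends to the marked cycle. It is a variant of Lemma~6.4 of~\cite{DLP}.

\begin{lemma}\label{lem-ext}
Let $P_1,P_2,P_3\subseteq[0,52)$ have measure at most $19$, with $|P_1\cap P_2|\le14$, $|P_2\cap P_3|\le14$ and $|P_1\cap P_2\cap P_3|\le5$. Then $S$ has a good coloring in which $x_i$ avoids $P_i$ for each $i$.
\end{lemma}
\begin{proof}
Let $L_i$ be the complement of $P_i$. We have $|L_i|\ge33$, $|L_1\cap L_3|\ge14$, $|L_1\cup L_2|\ge38$, $|L_2\cup L_3|\ge38$ and $|L_1\cup L_2\cup L_3|\ge47$. By Hall's theorem there are disjoint subsets of $L_1$, $L_1\cap L_3$, $L_3$ and $L_2$ of measures $9$, $10$, $9$ and $19$. Give the first two to $x_1$, the middle two to $x_3$, and the last one to $x_2$. Now $p$ and $p'$ each have $33$ available colors, and $42$ between them. So they can receive disjoint sets of measure $21$.
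\end{proof}

\begin{lemma}\label{lem-nbr}
If a minimum counterexample $G$ has a marked cycle $S$, then each $x_i$ has a neighbor $w_i\notin V(S)$, and $w_i$ has degree three.
\end{lemma}
\begin{proof}
Let $w_i$ denote the neighbor of $x_i$ outside $S$, whenever it exists. Suppose that $s=w_i$ has degree two. Its other neighbor $t$ is not on $S$, by Lemma~\ref{lem-2conn} and since $G$ is triangle-free. Take a good coloring $\varphi$ of the unmarked graph $G-\{s,p,p'\}$. For the two indices $j,l\ne i$, let $P_j=\varphi(w_j)$ and $P_l=\varphi(w_l)$, using the empty set for a missing vertex. If $x_jx_l$ is an edge, then $|P_j\cap P_l|\le14$ by Observation~\ref{obs}.

At least $14$ colors avoid both $\varphi(t)$ and $P_j$, and likewise for $P_l$. So we can give $s$ a set $P_i$ of measure $19$ that avoids $\varphi(t)$ and has at least $5$ colors outside $P_j$, at least $5$ outside $P_l$, and at least $14$ outside $P_j\cap P_l$. Recoloring $S$ by Lemma~\ref{lem-ext} gives a good coloring of $G$, a contradiction.

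If some $w_i$ does not exist, then $d(V(S))\le2$. By Lemma~\ref{lem-2conn}, all vertices outside $S$ have degree two, so $G=S$ by what we have just proved. This contradicts Lemma~\ref{lem-ext}.
\end{proof}

We now come to the main result of this section.

\begin{lemma}\label{lem-3cut}
In a minimum counterexample $G$, every $3$-edge-cut has a side with at most five vertices.
\end{lemma}
\begin{proof}
Suppose that $d(A)=3$, and that $A$ and $B=V(G)\setminus A$ both have at least six vertices. Both sides are connected, since $G$ is $2$-connected. So on each side the ends of the cut edges, which we call \emph{ports}, lie on a common face.

The cut is a matching, since otherwise moving one vertex across it would contradict Lemma~\ref{lem-2conn}. If $S$ crossed the cut, it would be split into two paths with at most three vertices each, one of which has at most one vertex of degree three. Moving that path to the other side would again contradict Lemma~\ref{lem-2conn}. So $S$ is absent or lies in one side, and $p$ and $p'$ are not ports.

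\medskip\noindent\emph{Case 1: on each side the ports are pairwise non-adjacent.}
We claim that each side has a good coloring with $U\le33$ and $M\le26$ at its ports. Consider the side $A$, with ports $a_1,a_2,a_3$. Adding a common neighbor of the ports gives a smaller marked graph, and hence a good coloring $\varphi$ of $G[A]$ with $U\le33$.

Next we find a good coloring $\psi$ of $G[A]$ with $M\le19$. If two ports have no common neighbor in $A$, we add an edge between them and use minimality. Otherwise, we claim that some two ports are not joined by a path of length three in $G[A]$. Recall that each port has at most two neighbors in $A$.
\begin{itemize}
\item If the three pairs of ports have distinct common neighbors, then these vertices and the ports form an induced $6$-cycle, and no such path exists.
\item If one vertex is adjacent to all three ports, then such a path from $a_i$ to $a_j$ has the form $a_ir_ir_ja_j$, where $r_i$ is the other neighbor of $a_i$ in $A$. Three such paths would give a triangle $r_1r_2r_3$.
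\end{itemize}
Identify two such ports. They have a common neighbor, so the result is subcubic. It is also triangle-free and planar. The two ports are not both on $S$, so $S$ is preserved. In the resulting coloring $\psi$ the two ports have equal color sets, and thus $M=19$.

If $M\le26$ in $\varphi$, then $\varphi$ is as claimed. Otherwise some convex combination of $\varphi$ and $\psi$ has $M=26$, and then $U=57-M-T\le31$. This proves the claim.

Take such a coloring on each side. Since $U'\le33$, we have $\rho'_{ij}\ge5$, which gives (G1). Conditions (G2) and (G3) are immediate, and (G4) follows from $19+\rho'_{jl}-T'\le U'\le 33$. By Lemma~\ref{lem-glue}, $G$ has a good coloring, a contradiction.

\medskip\noindent\emph{Case 2: two ports $y_1,y_2\in B$ are adjacent.}
Let $B'=B\setminus\{y_1,y_2\}$, so that $|B'|\ge4$. By Lemma~\ref{lem-2conn}, exactly three edges leave $B'$, and they have distinct ends in $B'$. So there are distinct $a_1,a_2,a_3\in A$ and distinct $b_1,b_2,b_3\in B'$ such that $G$ consists of $G[A]$, $G[B']$, the paths $a_1y_1b_1$ and $a_2y_2b_2$, and the edges $y_1y_2$ and $a_3b_3$.

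Suppose that $S$ contains $y_1$ or $y_2$. Then $S\subseteq G[B]$ contains both, and at most two edges leave the non-empty set $B\setminus V(S)$. By Lemma~\ref{lem-2conn} this set consists of vertices of degree two, and one of them has a neighbor on $S$, contrary to Lemma~\ref{lem-nbr}. So $S$ is absent or lies in $A$ or in $B'$. From now on we use only that $|A|,|B'|\ge4$, so by symmetry we may assume that $S$ does not lie in $A$.

Attach a new \emph{marked} $5$-cycle to $G[A]$ by joining its vertices $x_1,x_2,x_3$ to $a_2,a_1,a_3$, respectively. Attach a new \emph{unmarked} $5$-cycle to $G[B']$ by joining three consecutive vertices to $b_1,b_2,b_3$, in this order. Both marked graphs are smaller than $G$. By Observation~\ref{obs}, we obtain a good coloring of $G[A]$ with
$$\rho_{12}\le14,\qquad\rho_{13}\le14,\qquad T\le104-99=5,$$
and a good coloring of $G[B']$ whose sets $P_i$ at $b_i$ satisfy
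$$|P_1\cap P_2|\le14,\qquad |P_2\cap P_3|\le14,\qquad |P_1\cap P_2\cap P_3|\le104-95=9.$$

We extend the latter to $y_1$ and $y_2$. Choose disjoint sets $Q_1$, $Q_2$, $Q_3$ of measure $5$ such that $Q_1\subseteq P_3\setminus P_2$, $Q_2\subseteq P_3\setminus(P_1\cap P_2)$, and $Q_3$ avoids $P_2\cup P_3$. Give $Q_2\setminus P_1$ to $y_1$, and give $Q_1\cup(Q_2\cap P_1)\cup Q_3$ to $y_2$. Counting the colors already given to it, $y_1$ can use at least $23$ colors and $y_2$ at least $28$, and together they can use at least $38$. By Hall's theorem we can enlarge both sets to measure $19$.

For the triple $(y_1,y_2,b_3)$ we now have $\rho'_{12}=T'=0$ and
$$5\le\rho'_{23}\le14,\qquad 10\le M'=\rho'_{13}+\rho'_{23}\le19.$$
In particular $\rho'_{13}\le14$ and $U'\le47$. Conditions (G1) and (G2) follow in both directions, and (G3) holds because $M\le57/2$. Condition (G4) holds because $\rho'_{jl}\le14$ for all $j,l$. With the sides exchanged, its left-hand side is at most $\rho'_{i3}+19\le33$ for $i\in\{1,2\}$, and at most $19+\rho_{12}\le33$ for $i=3$. So Lemma~\ref{lem-glue} gives a good coloring of $G$, a contradiction.
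\end{proof}

\begin{corollary}\label{cor-disc}
Let $C$ be a cycle with $\kappa(C)\le3$ in a plane drawing of a minimum counterexample $G$, and let $K$ be the set of vertices on or inside $C$. Then $|K|\ge6$, $d(K)\le\kappa(C)$ and $|V(G)\setminus K|\le5$. If $d(K)\le2$, then $|V(G)\setminus K|\le2$.
\end{corollary}
\begin{proof}
Clearly $d(K)\le\kappa(C)$, and some edge is drawn inside $C$. If $|K|\le5$, then this edge is not a chord, so $C$ is a $4$-cycle with a single vertex inside. That vertex has degree two and lies on a $4$-cycle, contrary to Lemma~\ref{lem-2conn}. The rest follows from Lemmas~\ref{lem-2conn} and~\ref{lem-3cut}.
\end{proof}

\section{Vertices of degree two}\label{sec-two}

We can now combine the two kinds of colorings. We start with the marked cycle.

\begin{lemma}\label{lem-nomark}
A minimum counterexample has no marked cycle.
\end{lemma}
\begin{proof}
Suppose that $G$ has a marked cycle $S$, and let $w_1,w_2,w_3$ be as in Lemma~\ref{lem-nbr}. Let $W=G-V(S)$. This graph is connected, and we draw $G$ so that $S$ lies in the outer face of $W$. The \emph{profile} of a coloring is the triple $(\rho_{12},\rho_{23},T)$ for $w_1,w_2,w_3$. By Lemma~\ref{lem-ext}, it suffices to find a good coloring of $W$ with profile at most $(14,14,5)$.

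The graph $G$ has a $\{p,p'\}$-coloring $\varphi_1$. Indeed, an obstruction would be a copy of $\kk$ containing $p$ and $p'$, which forces $w_1=w_3$. Then two edges leave $V(S)\cup\{w_1\}$, so $w_2$ has degree two by Lemma~\ref{lem-2conn}, contrary to Lemma~\ref{lem-nbr}. By Observation~\ref{obs}, the profile of $\varphi_1$ is at most $(3,3,0)$.

The graph $G-\{p,p'\}$ has an $\{x_1,x_3\}$-coloring $\varphi_2$, since $x_1$ and $x_3$ have a common neighbor and so cannot both have degree two in an obstruction $\kk$. Its profile is at most $(2,2,2)$.

If $\kappa(C)\ge4$ for every cycle $C$ of $W$, then Lemma~\ref{lem-draw} gives a set $8$-coloring $\psi$ of $W$ with all sets of measure $3$. Then $\psi+3\varphi_1+\varphi_2$ is a good coloring of $W$ with profile at most $(14,14,5)$.

So suppose that $W$ has a cycle $C$ with $\kappa(C)\le3$. By Corollary~\ref{cor-disc}, for every such cycle the set $K$ equals $V(W)$, and the vertices counted by $\kappa(C)$ are exactly $w_1,w_2,w_3$, which are distinct. In particular $|V(W)|\ge6$, and $W$ is $2$-connected because $G$ is. Lemma~\ref{lem-draw} with $Y=\{w_2\}$ gives a set $8$-coloring $\psi$ of $W$ with measure $2$ at $w_2$ and $3$ elsewhere. Its profile is at most $(2,2,2)$.

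Let $W^+$ be the $2$-connected graph obtained from $W$ by adding a path $w_1qq'w_3$, and let $R=\{q,q',w_2\}$. Both neighbors of $w_2$ lie on $C$ and have degree three in $W^+$. We claim that $W^+$ has an $R$-coloring $\varphi_3$. Otherwise, consider an obstruction $F$. Outcome (c) of Theorem~\ref{thm-obs} is impossible as $|R|=3$, and the others are excluded as follows.
\begin{itemize}
\item If $\nu=1$, then $R\subseteq V(F)$, and $F=W^+$ since $W^+$ is $2$-connected. But $w_2$ has no neighbor of degree two.
\item If $F=C_5$, then $w_2$ is adjacent to $w_1$ and $w_3$. So two edges leave $V(S)\cup\{w_1,w_2,w_3\}$, and at least three vertices lie outside this set. This contradicts Lemma~\ref{lem-2conn}.
\item If $F=\kk$, then $F$ contains $q$ and $q'$ but not $w_2$. A shortest path in $W$ from $w_2$ to $F$ ends at a nailed vertex. Add this path and the edge $x_2w_2$ to $F$, and replace $w_1qq'w_3$ by $w_1x_1x_2x_3w_3$. We obtain a subdivision of $K_{3,3}$ in $G$.
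\end{itemize}
In $\varphi_3$ we have $\rho_{13}\le1$, so its profile is at most $(4,4,1)$. The sum $\psi+\varphi_3+2\varphi_1+\varphi_2$ gives measure $2+5+12=19$ to $w_2$, and $3+16=19$ to the other vertices of $W$. Its profile is at most $(14,14,5)$, as required.
\end{proof}

\begin{lemma}\label{lem-3reg}
A minimum counterexample $G$ is cubic.
\end{lemma}
\begin{proof}
Suppose first that $wuu'w'$ is a path in which $u$ and $u'$ have degree two. By Lemma~\ref{lem-nomark} it lies on no $5$-cycle, so $G-\{u,u'\}+ww'$ is triangle-free. Color this graph, and give $u$ the colors of $w'$ and $u'$ the colors of $w$. This is a contradiction, so no two vertices of degree two are adjacent.

Suppose next that a $5$-cycle $v_1v_2v_3v_4v_5$ has two vertices of degree two, say $v_3$ and $v_5$. Color $G-\{v_3,v_4,v_5\}$. For $i\in\{1,2,4\}$, let $L_i$ be the set of colors not used on the neighbor of $v_i$ outside the cycle. Then $|L_i|=33$ and $|L_1\cup L_2|\ge38$. Choose disjoint sets $Q_1\subseteq L_1\cap L_4$ and $Q_2\subseteq L_2\cap L_4$ of measure $5$. By Hall's theorem, we can recolor $v_1$ and $v_2$ by sets of measure $19$ containing $Q_1$ and $Q_2$, respectively. Give $v_4$ a subset of $L_4$ of measure $19$ containing $Q_1\cup Q_2$. This leaves at least $19$ colors for each of $v_3$ and $v_5$, a contradiction.

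Finally, let $s$ be a vertex of degree two. Its neighbors $v_1$ and $v_2$ have degree three. Draw $G$ so that $s$ lies in the outer face of $G-s$. We claim that Lemma~\ref{lem-draw} applies to $G-s$ with $Y=\{v_1,v_2\}$. Let $C$ be a cycle of $G-s$ with $\kappa(C)\le3$, let $K$ be as in Corollary~\ref{cor-disc}, and let $B=V(G)\setminus K$. Note that $s\in B$, and that $v_i\in K$ implies $v_i\in V(C)$.

If $d(K)\le2$, then $B=\{s\}$, so $\kappa(C)\ge2$ and $C$ contains both $v_1$ and $v_2$. If $d(K)=3$, it suffices to show that $v_1$ or $v_2$ lies in $K$. Suppose not. The graph $G[B]$ is connected, and the number of vertices of $B$ having degree three in $G$ is
$$3+2\bigl(|E(G[B])|-|B|\bigr).$$
This number is at least two and at most $|B|-1\le4$. So it equals three, and $G[B]$ contains a cycle. This cycle is either a $4$-cycle with a vertex of degree two or a $5$-cycle with two such vertices. Both have been excluded, which proves the claim.

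We now have three colorings.
\begin{itemize}
\item Lemma~\ref{lem-draw} gives a set $8$-coloring $\psi$ with measure $2$ at $v_1$ and $v_2$ and $3$ on the rest of $G-s$. It extends to $s$ with measure $4$.
\item The graph $G-s$ has a $\{v_1,v_2\}$-coloring $\varphi_1$. Indeed, $v_1$ and $v_2$ are non-adjacent, so an obstruction $\kk$ together with $s$ would be non-planar. This coloring extends to $s$ with measure $1$.
\item The graph $G$ has an $\{s\}$-coloring $\varphi_2$.
\end{itemize}
The set $52$-coloring $\psi+\varphi_1+3\varphi_2$ gives measure $20$ to $s$, measure $2+5+12=19$ to $v_1$ and $v_2$, and measure $19$ to all other vertices. This is a contradiction.
\end{proof}

\section{Cubic graphs}\label{sec-cubic}

To dispose of three small cases we use a standard developing argument; see, for example,~\cite{Izm}.

\begin{lemma}\label{lem-mod}
If all faces of a connected cubic plane graph other than $f$ and $g$ have length five, then $|f|\equiv\pm|g|\pmod5$.
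\end{lemma}
\begin{proof}
Fix an oriented edge of the graph and an oriented edge of the dodecahedron. A walk starting with the former can be copied from the latter, by making the same left turns, right turns and reversals. The rotation group of the dodecahedron acts simply transitively on oriented edges. So copying closed walks defines a homomorphism from the fundamental group of the graph to this rotation group. A loop around a face of length $k$ is mapped to a rotation by the angle $2\pi k/5$. Suitable loops around all the faces have trivial product, and hence the rotations belonging to $f$ and $g$ are mutually inverse.
\end{proof}

\begin{lemma}\label{lem-odd}
A minimum counterexample $G$ is cyclically $4$-edge-connected, and all its faces are odd.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem-2conn} and~\ref{lem-3reg}, $G$ is cubic and $3$-edge-connected. By Lemma~\ref{lem-3cut}, each $3$-edge-cut has a side with $1$, $3$ or $5$ vertices. A side with three vertices would be a triangle. A side with five vertices would have six edges and so be $K_{2,3}$, and contracting the other side would give $K_{3,3}$. This proves the first claim.

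Let $n=|V(G)|$. Lemma~\ref{lem-cubic} cannot apply with $\eps\le1/13$, since $(3-1/13)/8=19/52$. In particular, $G$ has at most three even faces. There are $n/2+2$ faces, and their lengths sum to $3n$. If two or three of them are even, then $3n\ge5(n/2+2)-3$. So $n\ge14$, and we could take $\eps=1/(n-1)$.

Suppose that exactly one face is even. Then $n\ge18$ by the same count, and $n<26$ since otherwise we could take $\eps=2/n$. The number $n/2+1$ of odd faces is even, so $n\in\{18,22\}$. The faces that are not pentagons are then a single $4$-face, or a single $6$-face, or a $4$-face and a $7$-face. Each possibility contradicts Lemma~\ref{lem-mod}.
\end{proof}

In the remaining case the surplus comes from the averaging argument of~\cite{DSV,DLP}.

\begin{proof}[Proof of Theorem~\ref{thm-marked}]
Let $G$ be a minimum counterexample with $n$ vertices. By Lemma~\ref{lem-odd}, it has an even number $n/2+2$ of faces, so $n$ is divisible by four. A non-facial $4$-cycle would have at most two edges leaving it on one side, which is impossible in a triangle-free cyclically $4$-edge-connected graph. So $G$ has girth at least five.

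Let $v$ be a vertex with neighbors $u_1,u_2,u_3$. Let $H=G-\{v,u_1,u_2,u_3\}$, and let $R$ be the set of the six vertices at distance two from $v$. We claim that $H$ has an $R$-coloring. Otherwise, let $F$ be an obstruction. By the girth condition $F\ne\kk$, so $r\ge3$. If $\nu=2$, then $F=C_5$, and by the girth condition each $u_i$ has exactly one neighbor in $F$.

Suppose that $u_3$ has no neighbor in $F$. Then $\nu\le1$, and $u_1$ and $u_2$ together have at least three neighbors in $F$. So at most three edges leave $V(F)\cup\{v,u_1,u_2\}$, while $u_3$ and two of its neighbors lie outside this set. This contradicts Lemma~\ref{lem-odd}. By symmetry, each $u_i$ has a neighbor in $F$.

Consider a component $D$ of $H-V(F)$. Each $u_i$ has at most one neighbor in $D$. Some $u_i$ has none, since otherwise $D$, $F$ and $v$ would form a $K_{3,3}$ minor with $u_1,u_2,u_3$. If $D$ has more than one vertex, then at least four edges leave it. If $D$ is a single vertex, then it is adjacent to at most one $u_i$. In both cases at least two edges join $D$ to $F$. But exactly $\nu\le 2$ edges join $F$ to $H-V(F)$. So if $D$ exists, then $\nu=2$ and $D$ is the only component. In that case every $u_i$ has a neighbor in $D$, which we have excluded.

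Therefore $F=H$, $\nu=0$ and $r=6$. Since $|V(F)|=n-4$ is divisible by four, this contradicts Theorem~\ref{thm-obs}(c), and the claim follows.

Extend the $R$-coloring of $H$ to a set $11$-coloring $\varphi_v$ of $G$ by giving all the colors to $v$ and none to its neighbors. The set $11n$-coloring $\varphi=\sum_v\varphi_v$ gives each vertex measure
$$11+6\cdot5+4(n-10)=4n+1.$$
By Lemma~\ref{lem-cubic}, $G$ has a set $8$-coloring $\psi$ giving each vertex measure $3-4/n$. Then $\psi+\frac4n\varphi$ is a set $52$-coloring that gives each vertex measure
$$3-\frac4n+\frac4n(4n+1)=19.$$
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGJ}
W.~Cames van Batenburg, J.~Goedgebeur and G.~Joret, \emph{Large independent sets in triangle-free cubic graphs: beyond planarity}, Advances in Combinatorics 2020:7.

\bibitem{DLP}
Z.~Dvo\v{r}\'ak, B.~Lidick\'y and L.~Postle, \emph{$11/4$-colorability of subcubic triangle-free graphs}, Advances in Combinatorics 2025:5; arXiv:2204.12683.

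\bibitem{DSV}
Z.~Dvo\v{r}\'ak, J.-S.~Sereni and J.~Volec, \emph{Subcubic triangle-free graphs have fractional chromatic number at most $14/5$}, J. London Math. Soc. \textbf{89} (2014), 641--662.

\bibitem{EJ}
J.~Edmonds and E.~L.~Johnson, \emph{Matching, Euler tours and the Chinese postman}, Math. Programming \textbf{5} (1973), 88--124.

\bibitem{FKS}
L.~Faria, S.~Klein and M.~Stehl\'{\i}k, \emph{Odd cycle transversals and independent sets in fullerene graphs}, SIAM J. Discrete Math. \textbf{26} (2012), 1458--1469.

\bibitem{FKK}
D.~G.~Ferguson, T.~Kaiser and D.~Kr\'al', \emph{The fractional chromatic number of triangle-free subcubic graphs}, European J. Combin. \textbf{35} (2014), 184--220.

\bibitem{Had}
F.~Hadlock, \emph{Finding a maximum cut of a planar graph in polynomial time}, SIAM J. Comput. \textbf{4} (1975), 221--225.

\bibitem{HT}
C.~C.~Heckman and R.~Thomas, \emph{Independent sets in triangle-free cubic planar graphs}, J. Combin. Theory Ser. B \textbf{96} (2006), 253--275.

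\bibitem{Izm}
I.~Izmestiev, \emph{Color or cover}, arXiv:1503.00605.

\bibitem{Liu}
C.-H.~Liu, \emph{An upper bound on the fractional chromatic number of triangle-free subcubic graphs}, SIAM J. Discrete Math. \textbf{28} (2014), 1102--1136.

\bibitem{RNN}
M.~S.~Rahman, T.~Nishizeki and M.~Naznin, \emph{Orthogonal drawings of plane graphs without bends}, J. Graph Algorithms Appl. \textbf{7} (2003), 335--362.

\bibitem{Sta}
W.~Staton, \emph{Some Ramsey-type numbers and the independence ratio}, Trans. Amer. Math. Soc. \textbf{256} (1979), 353--370.

\end{thebibliography}

\end{document}
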